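# Bounds on the Program Dimension of Quantum Processors for Measurements, Gates, and Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the dimension of the program register that a quantum processor needs in order to implement a family of channels within error $\epsilon$. For every family of projective measurements or unitary gates, we show that this dimension equals, up to constant factors, the covering number of the family at radius $\sqrt\epsilon$. In particular, a device for all observables in dimension $d$ needs dimension $\Theta(\epsilon^{-d(d-1)/2})$. This settles a problem posed by Pérez-García in 2006. For isometries from $\mathbb C^d$ to $\mathbb C^D$, the best known exponent of $1/\epsilon$ is $(Dd-1)/2$, which is attained by port-based teleportation. We prove that it is not optimal: for every $d\ge2$, it can be lowered by $\frac18\lfloor (D-d)/(7d^2)\rfloor$.

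## I. Introduction

A programmable quantum processor is a fixed channel that acts on a data register and a program register. The state of the program register selects the operation applied to the data. No finite-dimensional program register suffices to implement all unitary gates exactly [1]. One therefore allows an error $\epsilon$ and asks how the smallest program dimension $r$ grows as $\epsilon\to0$.

An early programmable measurement device used a dimension exponential in $1/\epsilon$ [2]. D'Ariano and Perinotti [3] showed that polynomial growth suffices for all observables, i.e., rank-one projective measurements, on $\mathbb C^d$. Pérez-García [4] showed that polynomial growth is necessary. Together, their results give

$$\Omega\big(\epsilon^{-(d-1)/2}\big)\le r\le O\big(\epsilon^{-d(d-1)}\big). \tag{1}$$

For $d=2$, the same papers prove that $r=\Theta(1/\epsilon)$. Closing the gap in (1) for general $d$ is posed as an open problem in [4]. A processor for two-outcome projective measurements is given in [5], where its optimality rests on a conjecture.

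More is known for gates. Yang, Renner, and Chiribella [6] found the exponent $(d^2-1)/2$ for the set of all unitaries, and conjectured the exponent $\nu/2$ for families with $\nu$ real parameters. Hashimoto, Yoshida, and Murao [7] recently proved this conjecture for compact $C^3$ manifolds of gates without boundary. Specifically, they showed that

$$\Omega\big(\epsilon^{-\nu/2}(\log(1/\epsilon))^{-3\nu/2}\big)\le r\le O\big(\epsilon^{-\nu/2}\big). \tag{2}$$

The lower bounds in [6], [7] recycle the program to simulate many uses of the gate.

For isometries from $\mathbb C^d$ to $\mathbb C^D$, Yoshida, Miyazaki, and Murao [8] used port-based teleportation [9] to obtain

$$r=O\big(\epsilon^{-(Dd-1)/2}\big). \tag{3}$$

They deduced the exponent $(Dd^2-1)/2$ for the set of all channels, improving on [10], and left the optimal costs open. The exponent in (3) is optimal when $D=d$. To our knowledge, no smaller exponent has been reported for any $D\ge d\ge2$.

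*Contributions:* We obtain the following results.

- For a class of channels that includes projective measurements and gates, we determine the program dimension of every family up to constant factors (Theorem 1). The lower bound is obtained by measuring the program once, without recycling. The upper bound uses the random mixing of nearby unitaries from [11], [12], which was applied to programming in [7].
- The optimal exponent in (1) is $d(d-1)/2$ (Corollary 1).
- The logarithmic factor in (2) can be removed, and smoothness is not needed to characterize the cost (Corollary 2).
- The exponent in (3) is not optimal when $d\ge2$ and $D\ge d+7d^2$ (Theorem 2). The improvement grows linearly in $D$ and carries over to general channels (Corollary 3).

We do not determine the exact exponent for isometries or for general channels.

*Notation:* We write $M_d$ for the $d\times d$ complex matrices, $\dagger$ for the adjoint, and $\mathrm{Ad}_V$ for the map $X\mapsto VXV^\dagger$. The symbol $\|\cdot\|$ denotes the norm of a vector or the operator norm. The distance between two channels is half the diamond norm of their difference. We let $\mathrm{Cov}(\mathcal F,\delta)$ be the smallest number of closed balls of radius $\delta$, centered in $\mathcal F$, that cover $\mathcal F$. Constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ may depend on $d$ and $D$.

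## II. System Model

A processor with program dimension $r$ is a channel $\mathcal P:M_d\otimes M_r\to M_D$. Given a set $\mathcal F$ of channels from $M_d$ to $M_D$, we let $r(\mathcal F,\epsilon)$ be the smallest $r$ for which some processor has the following property: for every $\mathcal N\in\mathcal F$, there is a state $\sigma$ on $\mathbb C^r$ such that

$$\tfrac12\|\mathcal P(\,\cdot\otimes\sigma)-\mathcal N\|_\diamond\le\epsilon. \tag{4}$$

Program states may be mixed. They are *classical* if they are all diagonal in one basis. Mixing programs shows that $\mathcal F$ and its convex hull have the same program dimension. The *exponent* of $\mathcal F$ is

$$\gamma(\mathcal F)=\limsup_{\epsilon\to0}\frac{\log r(\mathcal F,\epsilon)}{\log(1/\epsilon)}.$$

Fix a unital $*$-subalgebra $\mathcal A\subseteq M_D$, and let $\Pi_{\mathcal A}$ be the Hilbert–Schmidt projection onto it. We call a channel *$\mathcal A$-sharp* if its adjoint is $h\circ\Pi_{\mathcal A}$ for some unital $*$-homomorphism $h:\mathcal A\to M_d$. There are two main examples.

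1. For a gate $U$, we have $\mathcal A=M_d$ and $h(a)=U^\dagger aU$.
2. For a projective measurement $(Q_1,\dots,Q_D)$, the algebra $\mathcal A$ consists of the diagonal matrices and $h(a)=\sum_i a_{ii}Q_i$.

For measurements, the error used in [3], [4] is equivalent to (4) up to factors that depend only on the dimensions.

## III. Bounds on the Program Dimension

Theorem 1 below reduces the programming of sharp channels to a covering problem. The idea behind the lower bound is that an accurate program must be an approximate joint eigenvector of finitely many fixed Hermitian matrices. These matrices need not commute, but their eigenvalues can still be read together to precision $\sqrt\epsilon$.

**Theorem 1.** There is a constant $K$, depending only on $d$ and $\mathcal A$, such that every nonempty set $\mathcal F$ of $\mathcal A$-sharp channels and every $\epsilon\in(0,1]$ satisfy

$$K^{-1}\,\mathrm{Cov}(\mathcal F,\sqrt\epsilon)\le r(\mathcal F,\epsilon)\le K\,\mathrm{Cov}(\mathcal F,\sqrt\epsilon). \tag{5}$$

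The upper bound is attained by classical programs.

*Proof:* See Appendix B.

The first consequence closes the gap in (1).

**Corollary 1.** The set of all observables on $\mathbb C^d$ has program dimension

$$r=\Theta\big(\epsilon^{-d(d-1)/2}\big).$$

More generally, the projective measurements with ranks $d_1,\dots,d_D$ have $r=\Theta(\epsilon^{-(d^2-\sum_i d_i^2)/2})$. The set of all two-outcome measurements, projective or not, has $r=\Theta(\epsilon^{-\lfloor d^2/4\rfloor})$.

*Proof:* See Appendix C.

The second consequence sharpens (2).

**Corollary 2.** For every nonempty set $\mathcal F$ of gates, $\gamma(\mathcal F)$ is half the upper box dimension of $\mathcal F$. If $\mathcal F$ is a compact $\nu$-dimensional $C^1$ submanifold, with or without boundary, then $r(\mathcal F,\epsilon)=\Theta(\epsilon^{-\nu/2})$, with constants that depend on $\mathcal F$.

*Proof:* See Appendix C.

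Isometries with $D>d$ are not sharp, and (3) already lies below their covering number. The next theorem shows that the cost is lower still.

**Theorem 2.** Let $D\ge d\ge2$. The set $\mathcal I_{d,D}$ of isometry channels from $\mathbb C^d$ to $\mathbb C^D$ satisfies

$$\gamma(\mathcal I_{d,D})\le\frac{Dd-1}{2}-\frac18\left\lfloor\frac{D-d}{7d^2}\right\rfloor. \tag{6}$$

*Proof:* See Appendix D.

In our construction, $n$ real parameters of the isometry are stored in the phase of a wave function on $\mathbb R^n$. The modulus of the wave function is at our disposal. A Gaussian of width $R$ would occupy about $R^n$ unit cubes. Accuracy requires only that the probability density approximately solve a system of ultrahyperbolic equations. This system has progressing-wave solutions, in the classical sense of [14, Ch. VI], that concentrate on thin shells. Each shell saves a factor $R$ in dimension.

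**Corollary 3.** For $d\ge2$, the set of all channels from $M_d$ to $M_D$ has exponent at most

$$\frac{Dd^2-1}{2}-\frac18\left\lfloor\frac{D-1}{7d}\right\rfloor.$$

*Proof:* See Appendix E.

## IV. Numerical Examples

The table compares the exponents obtained here with the earlier bounds.

| Family | Earlier bounds | This paper |
|---|---|---|
| Observables, $d=3$ | $1\le\gamma\le6$ | $\gamma=3$ |
| Observables, $d=4$ | $1.5\le\gamma\le12$ | $\gamma=6$ |
| Observables, $d=8$ | $3.5\le\gamma\le56$ | $\gamma=28$ |
| Isometries, $d=2$, $D=30$ | $\gamma\le29.5$ | $\gamma\le29.375$ |
| Isometries, $d=2$, $D=226$ | $\gamma\le225.5$ | $\gamma\le224.5$ |

For isometries the relative gain is small, and we have not optimized it. It shows, however, that even the coefficient of $D$ in (3) is not the optimal one.

## V. Conclusion

For projective measurements and gates, the program dimension is a covering number up to constant factors, and classical programs attain it. For isometries with large output dimension, port-based teleportation does not give the shortest programs. The exact exponents for isometries, for general measurements with more than two outcomes, and for general channels are not determined by our bounds.

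## Appendix A: Preliminary Results

### A. Reading Approximate Joint Eigenvalues

The following lemma gives the lower bound in Theorem 1. Its proof uses pointer measurements of noncommuting observables, in the spirit of [13].

**Lemma 1.** Let $X_1,\dots,X_L$ be Hermitian matrices on $\mathbb C^r$, and let $\eta>0$. Suppose that states $\sigma_1,\dots,\sigma_N$ and points $x^1,\dots,x^N\in\mathbb R^L$ satisfy

$$\operatorname{tr}\big[\sigma_j(X_l-x^j_l)^2\big]\le\eta^2\quad\text{for all } j,l.$$

If $\|x^i-x^j\|_\infty>2\pi L\eta$ for all $i\ne j$, then $N\le4r/3$.

*Proof:* Put $b=\pi L\eta$. Let $u(t)=b^{-1/2}\cos(\pi t/2b)$ on $[-b,b]$ and $u(t)=0$ elsewhere. The translates $u_x=u(\cdot-x)$ are unit vectors in $L^2(\mathbb R)$, and

$$\|u_x-u_{x'}\|\le\|u'\|\,|x-x'|=\frac{|x-x'|}{2L\eta}.$$

Write $X_l=\sum_\lambda\lambda\Pi_\lambda$, and define the isometry $J_l=\sum_\lambda u_\lambda\otimes\Pi_\lambda$. If $\varphi_j$ purifies $\sigma_j$, then

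$$\|J_l\varphi_j-u_{x^j_l}\otimes\varphi_j\|^2=\sum_\lambda\|u_\lambda-u_{x_l^j}\|^2\,\|\Pi_\lambda\varphi_j\|^2\le\frac1{4L^2}.$$

Apply $J_1,\dots,J_L$ in turn, each with its own pointer. By the triangle inequality, the result is within $1/2$ of $\bigotimes_l u_{x^j_l}\otimes\varphi_j$. Hence, a measurement of the pointers gives a point of the cube $x^j+[-b,b]^L$ with probability at least $3/4$.

These cubes are disjoint. We thus obtain positive matrices $F_j$ on $\mathbb C^r$ with $\sum_jF_j\le I$ and $\operatorname{tr}[\sigma_jF_j]\ge3/4$. It follows that $r\ge\sum_j\operatorname{tr}F_j\ge3N/4$. ∎

### B. Cancelling First-Order Errors

The next lemma is a form of the mixing technique of [11], [12].

**Lemma 2.** For every $\eta\in(0,1]$, there are $2D^2$ unitaries $U_l$ on $\mathbb C^D$ with the following property. If $G$ is Hermitian and $\|G\|\le\eta$, then some mixture of the channels $\mathrm{Ad}_{U_l}$ is within $O(\eta^2)$ of $\mathrm{Ad}_{e^{iG}}$.

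*Proof:* Take a basis of the Hermitian matrices together with its negatives. Scale it so that the convex hull of the resulting matrices $G_l$ contains the unit ball. Set $U_l=e^{i\eta G_l}$, and write $G=\eta\sum_lp_lG_l$ for a probability vector $(p_l)$. Both $\sum_lp_l\mathrm{Ad}_{U_l}$ and $\mathrm{Ad}_{e^{iG}}$ equal $\mathrm{id}+i[G,\cdot]+O(\eta^2)$. ∎

**Lemma 3.** Let $V:\mathbb C^d\to\mathbb C^D$ and $\mathcal W:\mathbb C^d\to\mathbb C^D\otimes\mathcal E$ be isometries. Suppose that $\|\mathcal W-V\otimes\varphi'\|\le\eta$ for some $\varphi'\in\mathcal E$ and a sufficiently small $\eta$. Then $\operatorname{tr}_{\mathcal E}\circ\mathrm{Ad}_{\mathcal W}$ is within $O(\eta^2)$ of $\mathrm{Ad}_{V'}$ for an isometry $V'$. Moreover, $V=e^{iG}V'$ for a Hermitian $G$ with $\|G\|=O(\eta)$.

*Proof:* Since $\|\varphi'\|=1+O(\eta)$, we may assume that $\varphi'$ is a unit vector. Put $A=(I\otimes\varphi'^\dagger)\mathcal W$ and $\mathcal W_\perp=\mathcal W-A\otimes\varphi'$. Both $A-V$ and $\mathcal W_\perp$ are $O(\eta)$.

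The channel equals $\mathrm{Ad}_A+\operatorname{tr}_{\mathcal E}\circ\mathrm{Ad}_{\mathcal W_\perp}$, and $A^\dagger A=I-O(\eta^2)$. So $V'=A(A^\dagger A)^{-1/2}$ satisfies the first claim, and $\|V-V'\|=O(\eta)$. The second claim follows because $U(D)$ acts smoothly and transitively on the compact manifold of isometries. ∎

### C. Nearly Isometric Operators

We shall use the following consequence of the polar decomposition in the proof of Theorem 2.

**Lemma 4.** Let $T$ be a closed, densely defined operator from $\mathcal H_1$ to $\mathbb C^D\otimes\mathcal H$. There is an isometry $W:\mathcal H_1\to\mathbb C^D\otimes(\mathcal H\oplus\mathcal H_1)$ such that

$$\|W\xi-T\xi\|\le\|(I-T^\dagger T)\xi\|$$

for all $\xi$ in the domain of $T^\dagger T$.

*Proof:* Let $T=U|T|$ be the polar decomposition, and let $\Pi$ project onto $\ker T$. Set $W\xi=U\xi\oplus(e_1\otimes\Pi\xi)$. Then $W$ is an isometry and $W\xi-T\xi=W(I-|T|)\xi$. The claim follows because $|1-t|\le|1-t^2|$ for $t\ge0$. ∎

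## Appendix B: Proof of Theorem 1

The channels lie in a normed space of fixed dimension. Hence, multiplying the radius by a constant changes $\mathrm{Cov}(\mathcal F,\cdot)$ by at most a constant factor, uniformly in $\mathcal F$. It thus suffices to prove each bound at some constant multiple of $\sqrt\epsilon$.

*Lower bound.* Fix a basis of $\mathcal A$ made of Hermitian unitaries $a$. Fix also $d^2$ unit vectors $\psi$ whose projectors span $M_d$. Given a processor $\mathcal P$, define for each of the $L=d^2\dim\mathcal A$ pairs $(a,\psi)$

$$X_{a,\psi}=(\psi^\dagger\otimes I)\,\mathcal P^\dagger(a)\,(\psi\otimes I),\qquad x_{a,\psi}(\mathcal N)=\psi^\dagger h(a)\psi.$$

Here, $h$ is the homomorphism of $\mathcal N$. The matrices $X_{a,\psi}$ are Hermitian and do not depend on $\mathcal N$.

Let $\sigma$ be a program for $\mathcal N$, with purification $\varphi$. The matrix $A=\mathcal P^\dagger(a)$ is a contraction, and $h(a)$ is unitary. By (4), the partial trace $\bar A=\operatorname{tr}_{\mathbb C^r}[A(I\otimes\sigma)]$ is within $2\epsilon$ of $h(a)$. Therefore,

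$$\|(A-h(a)\otimes I)(\psi\otimes\varphi)\|^2\le2-2\operatorname{Re}\langle h(a)\psi,\bar A\psi\rangle\le4\epsilon.$$

Applying the contraction $\psi^\dagger\otimes I$, we obtain

$$\|(X_{a,\psi}-x_{a,\psi}(\mathcal N))\varphi\|\le2\sqrt\epsilon.$$

The numbers $x_{a,\psi}(\mathcal N)$ determine $\mathcal N$ linearly. So the distance between $\mathcal N$ and $\mathcal N'$ is at most $K_0\|x(\mathcal N)-x(\mathcal N')\|_\infty$ for a constant $K_0$.

By Lemma 1, a subset of $\mathcal F$ whose pairwise distances exceed $4\pi LK_0\sqrt\epsilon$ has at most $4r/3$ elements. A maximal such subset covers $\mathcal F$ at this radius. This proves the lower bound.

*Upper bound.* Let $\mathcal N,\mathcal N'\in\mathcal F$ be at distance at most $\delta$, with $\delta$ small. We use the standard averaging argument to conjugate their homomorphisms $h$ and $h'$. Set

$$S=\int h'(a)h(a)^\dagger\,da,$$

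where $da$ is the Haar probability measure on the unitary group of $\mathcal A$. Then $\|S-I\|\le2\delta$, and invariance gives $Sh(a)=h'(a)S$.

Consequently, $S^\dagger S$ commutes with the range of $h$. The unitary $U=S(S^\dagger S)^{-1/2}$ thus satisfies $h'=\mathrm{Ad}_U\circ h$ and $\|U-I\|=O(\delta)$. It follows that $\mathcal N'=\mathcal N\circ\mathrm{Ad}_{e^{iG}}$ with $\|G\|=O(\delta)$.

Now take a $\delta$-cover of $\mathcal F$. The program labels a center $\mathcal N$ and one of the $2d^2$ unitaries given by Lemma 2 on $\mathbb C^d$. The processor applies this unitary and then $\mathcal N$. Random labels implement every member of $\mathcal F$ within $O(\delta^2)$. We conclude by taking $\delta$ to be a small multiple of $\sqrt\epsilon$. ∎

## Appendix C: Proof of Corollaries 1 and 2

A compact $\nu$-dimensional $C^1$ submanifold of a finite-dimensional normed space has covering number $\Theta(\delta^{-\nu})$. Corollary 2 follows from this fact, from (5), and from the definition of the upper box dimension.

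The projective measurements with ranks $d_1,\dots,d_D$ form a single orbit of $U(d)$, of dimension $d^2-\sum_id_i^2$. For observables, this dimension is $d(d-1)$. The two-outcome measurements form the convex hull of the two-outcome projective measurements. The latter are a finite union of orbits, and the largest has dimension $2\lfloor d^2/4\rfloor$. Corollary 1 now follows from (5). ∎

## Appendix D: Proof of Theorem 2

Set

$$p=D-d,\quad q=d^2,\quad k=\left\lfloor\frac{p}{7q}\right\rfloor,\quad n=7qk,\quad m=Dd-1.$$

When $k=0$, the claim is (3). We assume that $k\ge1$, and we let $R$ be a large parameter. All estimates are uniform in $R$ and in the target isometry.

We first build a processor for a small set of isometries (Steps 1–6). We then cover all isometries by translates of this set (Step 7).

### Step 1: A Small Set of Isometries

Choose row vectors $v_1,\dots,v_q\in\mathbb C^{1\times d}$ such that the matrices $P_j=v_j^\dagger v_j$ form a real basis of the Hermitian matrices and

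$$\sum_jP_j=I. \tag{7}$$

To obtain them, start from any basis of positive rank-one matrices, and multiply on both sides by the inverse square root of their sum.

Split the indices $a=1,\dots,n$ into $k$ *groups* $g$. Split each group into $q$ *blocks* $(g,j)$ of seven indices. For $a$ in block $(g,j)$, write $v_a=v_j$ and $P_a=P_j$.

For $y\in\mathbb R^n$, let $Y(y)\in\mathbb C^{p\times d}$ have rows $y_av_a$ for $a\le n$, and zero rows otherwise. Fix a real linear complement of the range of $Y$. Every $B\in\mathbb C^{p\times d}$ is then uniquely $B=Y(y)+C$, with $C$ in this complement. Let $c_a$ be the rows of $C$, and define the quadratic map

$$Z(B)=\sum_{a\le n}\big(\tfrac12y_a^2P_a+y_av_a^\dagger c_a\big).$$

It satisfies

$$Z(B)+Z(B)^\dagger=B^\dagger B-C^\dagger C. \tag{8}$$

Let $\mathcal B$ be the set of matrices $B$ with $|y_a|\le1$ and $|C_{ai}|\le1/R$ for all indices. For $B\in\mathcal B$, put

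$$V_B=\begin{bmatrix}I-R^{-2}Z(B)\\ R^{-1}B\end{bmatrix}.$$

By (8), this matrix is within $O(R^{-4})$ of an isometry.

### Step 2: The Programs

Let $\mathcal K=\ell^2(\mathbb N_0)^{\otimes pd}$, with one factor for each entry of $C$. Let $\hat c_{ai}$ be $2/R$ times the backward shift on factor $(a,i)$. Let $\chi_C\in\mathcal K$ be the normalized tensor product of the vectors $(1,z,z^2,\dots)$ with $z=RC_{ai}/2$. Note that $|z|\le1/2$. The operators $\hat c_{ai}$ commute, and

$$\hat c_{ai}\chi_C=C_{ai}\chi_C.$$

Write $\hat C=(\hat c_{ai})$, with rows $\hat c_a$. For $a\le n$, set $M_a=v_a^\dagger\hat c_a$, which acts on $\mathbb C^d\otimes\mathcal K$. Expand it in the basis $(P_j)$ as

$$iM_a=\sum_jP_j\otimes\lambda_{aj}. \tag{9}$$

The $\lambda_{aj}$ are linear combinations of the $\hat c_{ai}$. They commute and have norm $O(1/R)$.

For $\alpha\in\mathbb R^n$, let $\alpha_{gj}\in\mathbb R^7$ be its part in block $(g,j)$. Define

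$$\rho_{gj}=\sqrt{1+|\alpha_{gj}|^2},\qquad s_g=\sum_j\rho_{gj}-R,\qquad \omega_a=\frac{\alpha_a}{\rho_{gj}}\quad(a\in(g,j)).$$

With $f=\operatorname{sech}$, set

$$\mu(\alpha)=\prod_gf(s_g)\prod_{g,j}\rho_{gj}^{-3},\qquad \Lambda(\alpha)=\sum_{g,j}\rho_{gj}\sum_{a\in g}\omega_a\lambda_{aj}. \tag{10}$$

The inner sum runs over the whole group $g$. Put $\Phi=\frac12\log\mu+\Lambda$.

The ideal program for $B\in\mathcal B$ is the unit vector of $\mathcal H=L^2(\mathbb R^n;\mathcal K)$ given by

$$\varphi_B(\alpha)\ \propto\ e^{i\alpha\cdot y}\,e^{\Phi(\alpha)}\chi_C. \tag{11}$$

Since $\chi_C$ is an eigenvector of $\Lambda(\alpha)$, this is a scalar function times $\chi_C$.

### Step 3: Size Estimates

Let

$$\tau=1+\frac{|\alpha|}R,\qquad \rho_*=\min_{g,j}\rho_{gj},\qquad\theta=\frac\tau{\rho_*},\qquad |s|=\sum_g|s_g|.$$

Every $\rho_{gj}$ is at most $R\tau$. Hence, $1/R$ and all the $1/\rho_{gj}$ are at most $\theta$. Furthermore, $\tau=O(1+|s|/R)$.

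In block $(g,j)$, derivatives of order $\ell$ of $\rho_{gj}$ and of $\omega_a$ are $O(\rho_{gj}^{1-\ell})$ and $O(\rho_{gj}^{-\ell})$, respectively. So derivatives of order $\ell\ge0$ of $\Lambda$ are $O(\tau\rho_*^{-\ell})$. In particular,

$$\Lambda=O(\tau),\qquad\partial_a\Lambda=O(\theta),\qquad\partial_a^2\Lambda=O(\theta^2). \tag{12}$$

All derivatives of positive order of $\log\mu$ are bounded. Thus, derivatives of order $\ell$ of $\varphi_B$ have norm $O(\tau^\ell)\|\varphi_B(\alpha)\|$. For large $R$, the function $\varphi_B$ decays exponentially and is a Schwartz function.

We next bound the density $\|\varphi_B(\alpha)\|^2$. Consider the region where $|s_g|\le1$ for all $g$, and $R/(2q)\le\rho_{gj}\le R/q$ for $j<q$. It has volume $\Theta(R^{(7q-1)k})$, and $\mu=\Theta(R^{-3qk})$ on it. Together with (12), this gives, for large $R$,

$$\|\varphi_B(\alpha)\|^2=O\Big(R^{-(4q-1)k}\,e^{-3|s|/4}\prod_{g,j}\rho_{gj}^{-3}\Big).$$

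After integration over angles, the measure $\rho_{gj}^{-3}d\alpha_{gj}$ is at most a constant times $\rho_{gj}^3d\rho_{gj}$. In each group, replace one radius by $s_g$ as an integration variable. All radii in that group lie in $[1,R+|s_g|]$.

Let $\mathbb E$ and $\Pr$ refer to the density $\|\varphi_B(\alpha)\|^2$. Integrating, we find for every fixed $\ell$ that

$$\mathbb E[\tau^\ell]=O(1),\qquad\mathbb E[\theta^4]=O(R^{-4}\log R),\qquad\Pr[|s|>u]=O(e^{-u/2}). \tag{13}$$

For the middle estimate, use $\theta^4\le\tau^4\sum_{g,j}\rho_{gj}^{-4}$. In each term, one integral $\int\rho^3d\rho$ is replaced by $\int\rho^{-1}d\rho$.

### Step 4: An Operator That Applies $V_B$ Exactly

On Schwartz functions, define

$$\hat y_a=-i\partial_a+i(\partial_a\Phi).$$

By (11), we have $\hat y_a\varphi_B=y_a\varphi_B$. Let $\hat B$ have rows $v_a\hat y_a+\hat c_a$ for $a\le n$, and rows $\hat c_a$ otherwise. Set

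$$\hat Z=\sum_{a\le n}\big(\tfrac12P_a\hat y_a^2+\hat y_aM_a\big),\qquad\hat V=\begin{bmatrix}I-R^{-2}\hat Z\\R^{-1}\hat B\end{bmatrix}.$$

These operators do not depend on $B$. For all $\psi\in\mathbb C^d$, they satisfy

$$\hat V(\psi\otimes\varphi_B)=V_B\psi\otimes\varphi_B. \tag{14}$$

Moreover,

$$\hat V^\dagger\hat V=I-R^{-2}E+R^{-4}\hat Z^\dagger\hat Z,\qquad E=\hat Z+\hat Z^\dagger-\hat B^\dagger\hat B. \tag{15}$$

We claim that $E$ is a multiplication operator and that, pointwise in $\alpha$,

$$E=\beta I+O(\theta^2),\qquad\beta=-\frac12\sum_g\frac{f''(s_g)}{f(s_g)}. \tag{16}$$

To prove this, put $w=\Phi+\Phi^\dagger=\log\mu+\Lambda+\Lambda^\dagger$. Then

$$\hat y_a-\hat y_a^\dagger=i\partial_aw,\qquad[\hat y_a,\hat y_a^\dagger]=-\partial_a^2w+[\partial_a\Lambda,\partial_a\Lambda^\dagger].$$

We also have the identity

$$\hat y_a^2+(\hat y_a^\dagger)^2-2\hat y_a^\dagger\hat y_a=(\hat y_a-\hat y_a^\dagger)^2+[\hat y_a,\hat y_a^\dagger].$$

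Substituting these relations into the definition of $E$ yields

$$\begin{aligned}E={}&-\frac12\sum_{a\le n}P_a\Big((\partial_aw)^2+\partial_a^2w-[\partial_a\Lambda,\partial_a\Lambda^\dagger]\Big)\\&+i\sum_{a\le n}\Big((\partial_aw)M_a-M_a^\dagger(\partial_aw)\Big)-\hat C^\dagger\hat C.\end{aligned}$$

Now use (12) and the fact that $M_a$ and $\hat C$ are $O(1/R)=O(\theta)$. We obtain

$$E=-\frac12\sum_{g,j}P_j\frac{\Delta_{gj}\mu}{\mu}+N+N^\dagger+O(\theta^2), \tag{17}$$

where $\Delta_{gj}$ is the Laplacian in block $(g,j)$ and

$$N=\sum_{a\le n}(\partial_a\log\mu)\,(iM_a-P_a\,\partial_a\Lambda).$$

*The Laplacian term.* Fix a block and write $\rho=\rho_{gj}$. We have

$$|\nabla\rho|^2=1-\rho^{-2},\qquad\Delta_{gj}\rho=6\rho^{-1}+\rho^{-3}.$$

The dependence of $\mu$ on this block is through $f(s_g)\rho^{-3}$. The ratios $f'/f$ and $f''/f$ are bounded, so

$$\begin{aligned}\frac{\Delta_{gj}\mu}\mu&=\Big(\frac{f''}f-\frac{6f'}{\rho f}+\frac{12}{\rho^2}\Big)(1-\rho^{-2})+\Big(\frac{f'}f-\frac3\rho\Big)\Big(\frac6\rho+\frac1{\rho^3}\Big)\\&=\frac{f''(s_g)}{f(s_g)}+O(\rho^{-2}).\end{aligned}$$

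The terms of order $1/\rho$ cancel, and the leading term does not depend on $j$. By (7), the first term in (17) equals $\beta I+O(\theta^2)$.

*The term $N$.* For $a$ in group $g$, we have

$$\partial_a\log\mu=\frac{f'(s_g)}{f(s_g)}\,\omega_a+O(\theta).$$

Let $\mathcal D_{gj}=\sum_{a\in(g,j)}\omega_a\partial_a$. By (9) and (12),

$$N=\sum_{g,j}\frac{f'(s_g)}{f(s_g)}\,P_j\otimes\Big(\sum_{a\in g}\omega_a\lambda_{aj}-\mathcal D_{gj}\Lambda\Big)+O(\theta^2).$$

The operator $\mathcal D_{gj}$ annihilates functions of the other blocks. Within its own block,

$$\mathcal D_{gj}\rho_{gj}=1-\rho_{gj}^{-2},\qquad\mathcal D_{gj}\omega_a=\omega_a\rho_{gj}^{-3}.$$

It follows from (10) that

$$\mathcal D_{gj}\Lambda=\sum_{a\in g}\omega_a\lambda_{aj}+O\big(R^{-1}\rho_{gj}^{-2}+\tau\rho_{gj}^{-3}\big).$$

The error term is $O(\theta^2)$. Hence, $N=O(\theta^2)$, which proves (16).

### Step 5: Correction to an Isometry

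The scalar function $\beta$ and all its derivatives are bounded. Let

$$T=\big(1+\tfrac12R^{-2}\beta\big)\hat V.$$

Both $T$ and its formal adjoint preserve Schwartz functions. So $T$ is closable, and Schwartz functions lie in the domain of $T^\dagger T$ for its closure. By (15),

$$T^\dagger T-I=-R^{-2}(E-\beta I)+R^{-4}Q.$$

Here, $Q$ is a differential operator of order at most four whose coefficients are $O(\tau^4)$.

For a unit vector $\psi$, the derivative bounds of Step 3 give $\|Q(\psi\otimes\varphi_B)\|^2=O(\mathbb E[\tau^{16}])$. By (13) and (16), we then have

$$\|(T^\dagger T-I)(\psi\otimes\varphi_B)\|=O(\eta),\qquad\eta=R^{-4}\sqrt{\log R}.$$

Lemma 4 and (14) now provide an isometry $W$, independent of $B$, such that

$$\|W(\psi\otimes\varphi_B)-V_B\psi\otimes\varphi_B'\|=O(\eta), \tag{18}$$

where $\varphi_B'=(1+\frac12R^{-2}\beta)\varphi_B$.

### Step 6: Reduction to Finite Dimension

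Fix $\kappa\in(0,1)$. Constants may now depend on $\kappa$. Tile $\mathbb R^n$ by cubes of side $R^{-\kappa}$, and keep those that meet $\{|s|\le R^\kappa\}$. The kept cubes have total volume $O(R^{n-k+k\kappa})$, so their number is $O(R^{n-k+(n+k)\kappa})$. By (13), the norm of $\varphi_B$ outside them is $O(R^{-5})$.

On the kept cubes, $\tau=O(1)$. Each derivative of the scalar factor of $\varphi_B$ is therefore bounded by a constant times its modulus. This modulus varies by a bounded factor within a cube. Replacing the scalar factor on each cube by its Taylor polynomial of degree $\lceil5/\kappa\rceil$ causes an $L^2$ error $O(R^{-5})$.

Keeping the first $\lceil5\log_2R\rceil$ coordinates in each factor of $\chi_C$ also causes an error $O(R^{-5})$.

Thus, all the $\varphi_B$ lie within $O(R^{-5})$ of one subspace $\mathcal H_0\subset\mathcal H$ with

$$\dim\mathcal H_0=O\big(R^{n-k+(n+k)\kappa}(\log R)^{pd}\big). \tag{19}$$

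Restrict $W$ to $\mathbb C^d\otimes\mathcal H_0$, and replace $\varphi_B$ by its normalized projection onto $\mathcal H_0$. Since $W$ is an isometry, (18) remains valid.

### Step 7: Covering All Isometries

Let $H_0(B)=(Z(B)-Z(B)^\dagger)/(2i)$. For real $t$, traceless Hermitian $H$, and $B'\in\mathbb C^{p\times d}$ near zero, define the isometry

$$\Psi(t,H,B')=e^{it}\begin{bmatrix}e^{-i(H_0(B')+H)}(I-B'^\dagger B')^{1/2}\\B'\end{bmatrix}.$$

This smooth map does not depend on $R$. Its differential at the origin is a bijection onto the tangent space of the manifold of isometries. It is therefore a chart near the origin.

Fix a small $t_0>0$. Let $\mathcal G$ be the image under $\Psi$ of the set where

$$|t|\le t_0,\qquad\|H\|\le R^{-4},\qquad B'=B/R\ \text{ with } B\in\mathcal B.$$

Since $H_0$ is quadratic, (8) shows that every element of $\mathcal G$ equals $e^{it}V_B+O(R^{-4})$. The set $\mathcal B$ has volume $\Theta(R^{-(2pd-n)})$. Since $q-1+pd=m$, the invariant probability measure of $\mathcal G$ is

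$$\Theta\big(R^{-4(q-1)}\,R^{-2pd}\,R^{-(2pd-n)}\big)=\Theta(R^{-4m+n}).$$

Take an $R^{-4}$-net of all isometries, with $R^{O(1)}$ points. Draw $J$ independent Haar unitaries $U_1,\dots,U_J\in U(D)$. By the union bound, some $J=O(R^{4m-n}\log R)$ suffices for the sets $U_j\mathcal G$ to contain the whole net with positive probability. Fix such unitaries. Every isometry $V$ is then within $O(R^{-4})$ of $e^{it}U_jV_B$ for some $t$, $j$, and $B\in\mathcal B$.

The program for $V$ consists of the label $j$, the approximation of $\varphi_B$ in $\mathcal H_0$, and a random label for Lemma 2. The processor applies $W$, discards the environment, and applies $U_j$.

By (18) and Lemma 3, the channel obtained so far is within $O(\eta^2)$ of $\mathrm{Ad}_{V'}$, where $V=e^{iG}V'$ and $\|G\|=O(\eta)$. The processor finally applies the unitary of Lemma 2 named by the random label, whose distribution is chosen to approximate $\mathrm{Ad}_{e^{iG}}$. The total error is

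$$O(\eta^2)=O(R^{-8}\log R).$$

By (19), the program dimension is

$$2D^2J\dim\mathcal H_0=O\big(R^{4m-k+(n+k)\kappa}(\log R)^{pd+1}\big).$$

Letting $R\to\infty$ and then $\kappa\to0$, we obtain $\gamma(\mathcal I_{d,D})\le(4m-k)/8$. This is (6). ∎

## Appendix E: Proof of Corollary 3

We use the reduction from [8]. By Choi's theorem [15], every extreme channel from $M_d$ to $M_D$ has at most $d$ Kraus operators. It is therefore an isometry into $\mathbb C^D\otimes\mathbb C^d$ followed by a partial trace. The partial trace does not increase the error, and mixed programs cover the convex hull of the extreme channels. The claim follows from Theorem 2 with $D$ replaced by $Dd$. ∎

## References

[1] M. A. Nielsen and I. L. Chuang, "Programmable quantum gate arrays," *Phys. Rev. Lett.*, vol. 79, p. 321, 1997.

[2] J. Fiurášek, M. Dušek, and R. Filip, "Universal measurement apparatus controlled by quantum software," *Phys. Rev. Lett.*, vol. 89, 190401, 2002.

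[3] G. M. D'Ariano and P. Perinotti, "Efficient universal programmable quantum measurements," *Phys. Rev. Lett.*, vol. 94, 090401, 2005.

[4] D. Pérez-García, "Optimality of programmable quantum measurements," *Phys. Rev. A*, vol. 73, 052315, 2006.

[5] S. Yoshida, A. Soeda, and M. Murao, "Universal adjointation of isometry operations using conversion of quantum supermaps," arXiv:2401.10137.

[6] Y. Yang, R. Renner, and G. Chiribella, "Optimal universal programming of unitary gates," *Phys. Rev. Lett.*, vol. 125, 210501, 2020.

[7] Y. Hashimoto, S. Yoshida, and M. Murao, "Barycentric programming: Classical realization of programs for universal quantum processors," arXiv:2611.02441, 2026.

[8] S. Yoshida, J. Miyazaki, and M. Murao, "Quantum advantage in storage and retrieval of isometry channels," *Phys. Rev. Lett.*, vol. 136, 190601, 2026.

[9] S. Ishizaka and T. Hiroshima, "Asymptotic teleportation scheme as a universal programmable quantum processor," *Phys. Rev. Lett.*, vol. 101, 240501, 2008.

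[10] M. Gschwendtner, A. Bluhm, and A. Winter, "Programmability of covariant quantum channels," *Quantum*, vol. 5, p. 488, 2021.

[11] E. Campbell, "Shorter gate sequences for quantum computing by mixing unitaries," *Phys. Rev. A*, vol. 95, 042306, 2017.

[12] M. B. Hastings, "Turning gate synthesis errors into incoherent errors," *Quantum Inf. Comput.*, vol. 17, 2017.

[13] E. Arthurs and J. L. Kelly, "On the simultaneous measurement of a pair of conjugate observables," *Bell Syst. Tech. J.*, vol. 44, pp. 725–729, 1965.

[14] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, vol. II. Interscience, 1962.

[15] M.-D. Choi, "Completely positive linear maps on complex matrices," *Linear Algebra Appl.*, vol. 10, pp. 285–290, 1975.
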